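\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,left=3cm,right=3cm,height=22cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\cat}{\mathbf{C}}
\newcommand{\El}{\mathbf{E}}
\newcommand{\Mod}{\text{-}\mathbf{Mod}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fu}{\mathbb{F}_1}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\pr}{\mathrm{pr}}
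\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Geometric versus functorial schemes over a compactly generated base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vezzani proved that Deitmar's schemes over $\fu$ are the same as To\"en and Vaqui\'e's schemes relative to the category of sets. We extend this equivalence to every compactly generated symmetric monoidal category or $\infty$-category. Relative schemes turn out to be the topological spaces with a sheaf of monoids that are locally prime spectra, and their morphisms are the maps that are local on stalks. The main step shows that every Zariski open immersion is the localization at a single generalized element, which is subject to finitely many conditions. If the base is generated by dualizable objects, as are $\fu$, $\nn$, $\zz$, $\sph_1$, $\sph_+$ and $\sph$, the result holds with To\"en and Vaqui\'e's notion of flatness. For the other bases we use Marty's refinement of that notion, and we show by a counterexample that some change is necessary.
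\end{abstract}

\maketitle

\section*{Introduction}

A scheme can be described as a locally ringed space or as a Zariski sheaf on the opposite category of rings, and a theorem of Demazure and Gabriel (\cite{dg}, I.1.4.4) says that the two descriptions agree. Deitmar \cite{deitmar} carried the first one over to commutative monoids. To\"en and Vaqui\'e \cite{tv} carried the second one over to commutative monoids in a symmetric monoidal category $\cat$, taking flat epimorphisms of finite presentation as open immersions. They also gave a homotopical version of their theory, with three bases $\sph_1$, $\sph_+$, $\sph$ that are the counterparts of $\fu$, $\nn$, $\zz$. Vezzani \cite{vezzani} proved that for $\cat=\Set$ their schemes are Deitmar's. His proof rests on the fact that a flat epimorphism of finite presentation between monoids is the localization at one element.

Several other cases have been studied. Marty \cite{marty} identified the space underlying an affine relative scheme with a space of prime ideals, for regular, locally finitely presentable categories generated by a compact projective unit. Lorscheid treated blueprints \cite{lorblue} and semirings \cite{lorsemi}, and Hamada \cite{hamada} treated bands. Coulembier \cite{coulembier} developed schemes in a class of tensor categories over a field. There are also abstract frameworks (\cite{dagv}, \cite{toolkit}, and \cite{hzg} for an application to stable categories), in which the basic open immersions are part of the input. To apply such ideas to To\"en and Vaqui\'e's schemes, one has to know what their open immersions are. In general a monoid has too few elements to answer this question, and over $\sph_1$ the localization at an element need not even be flat.

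In this paper we prove the comparison theorem for all compactly generated bases, ordinary or homotopical (Theorem \ref{thm:main}). We do not assume that $\cat$ is additive, stable, regular or truncated, nor that its unit is projective or a generator. We replace elements of a monoid $A$ by certain maps from compact modules to $A$, which we call \emph{denominators}. Prime ideals, localizations and local maps are defined from denominators, with no reference to flatness or to epimorphisms. The central result is Theorem \ref{thm:opens}: the open immersions are exactly the localizations at one denominator. It depends on a structure theorem for epimorphisms of finite presentation (Proposition \ref{prop:retract}), which we prove by passing from $E_\infty$-algebras to $E_d$-algebras and then discretizing the configuration spaces of $\rr^d$.

For $\cat=\Set$ we obtain Vezzani's theorem, and for rings and semirings we obtain the usual schemes. Over $\sph_1$ the spectrum of $A$ is Deitmar's spectrum of an explicit submonoid of $\pi_0A$ (Proposition \ref{prop:s1}). We know of no earlier comparison theorem over $\sph_1$ or $\sph_+$.

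When $\cat$ is generated by dualizable objects, our open immersions are those of \cite{tv}. Otherwise we follow Marty, and ask that flat base change also commute with internal Homs out of compact modules. One would like a theorem for every base with the original notion of flatness. Theorem \ref{thm:counter} shows that there is none, whichever maps of stalks are declared to be local.

\section*{Notation}

We use the language of $\infty$-categories \cite{ha}, and we read the definitions of \cite{tv} in that language. Ordinary categories are a special case, in which homotopies are equalities. Sheaves are defined by \v{C}ech descent, and universes are left implicit.

A \emph{base} is a presentably symmetric monoidal $\infty$-category $\cat$ which is compactly generated, and in which the unit and the tensor product of two compact objects are compact. We fix a base. A \emph{monoid} is a commutative algebra in $\cat$. For a monoid $A$, the category $A\Mod$ is again a base. When $A$ is fixed, we write $\one$, $\otimes$ and $[-,-]$ for the unit, the tensor product and the internal Hom of $A\Mod$, and we put $M^\vee=[M,\one]$. Filtered colimits of modules commute with finite limits, and with $[K,-]$ for $K$ compact. If $A=\colim A_i$ is a filtered colimit of monoids, the category of compact $A$-modules is the colimit of the categories of compact $A_i$-modules.

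A \emph{pointed module} is a map of modules $\one\ra J$. Its tensor powers $J^{\otimes S}$ are functorial in the category $\FI$ of finite sets and injections. For an infinite set $S$, we let $J^{\otimes S}$ be the colimit over the finite subsets of $S$, and we write $J^{\otimes\infty}$ if $S$ is countable.

A pointed module $\eta\colon\one\ra B$ is \emph{idempotent} if $\eta\otimes B$ is an equivalence. It then has a unique structure of commutative $A$-algebra, and the algebras obtained in this way are the epimorphisms $A\ra B$ (\cite{ha}, 4.8.2.9). For an $A$-algebra $R$, the space of $A$-algebra maps $B\ra R$ is contractible if $\eta\otimes R$ is an equivalence, and empty otherwise. We will often use the following remark: \emph{if there is a pointed map $B\ra R$, then there is an algebra map}. Indeed, $R$ is then a retract of $B\otimes R$, so that $\eta\otimes R$ is a retract of an equivalence.

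\section{Relative schemes \`a la Deitmar}

We begin by extending the notions of element, localization and prime ideal. Let $A$ be a monoid.

\begin{df}
A \emph{generalized element} of $A$ is a compact $A$-module $K$ with a map $K\ra\one$. Generalized elements and maps over $\one$ form a symmetric monoidal category $\El_A$. We say that $K$ \emph{divides} $L$ if there is a map $L\ra K$ in $\El_A$, and that $K$ is a \emph{unit} if it divides $\one$, that is, if $K\ra\one$ has a section. It is a \emph{unit over} an $A$-algebra $R$ if its base change to $R$ is a unit. Two generalized elements are \emph{associated} if each divides a tensor power of the other.
\end{df}

An element of $A$ is a map $\one\ra\one$, and for such maps divisibility and units have their usual meaning. The object $\one$ is terminal in $\El_A$, so a tensor product has projections $\pr_i$ to its factors. Since $\one$ is compact, a generalized element which is a unit over a filtered colimit of algebras is a unit over one of them.

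\begin{df}
A map $t\colon L\ra K$ of $\El_A$ is \emph{central} if $t\,\pr_1$ and $t\,\pr_2$ are homotopic as maps $L\otimes L\ra K$ of $\El_A$. It is \emph{nuclear} if the corresponding map $\one\ra[L,K]$ lifts to $L^\vee\otimes K$. A generalized element $K$ is a \emph{denominator} if for some $m\geq1$ there is a map $K^{\otimes m}\ra K$ in $\El_A$ which is central and nuclear.
\end{df}

Nuclear maps are a classical notion (see \cite{higgsrowe}). A related centrality condition, for maps out of the unit of a stable category, is used by Longbottom \cite{longbottom} to construct idempotent algebras. If $\cat$ is an ordinary category, every element of $A$ is a denominator, with $t=\id$.

Central maps are stable under tensor products, under base change, and under composition with arbitrary maps on either side. The same holds for nuclear maps. We record three properties of denominators.
\begin{enumerate}
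\item[(D1)] They are stable under finite tensor products and under base change.
\item[(D2)] If $L$ is associated to a denominator $K$, then $L$ is a denominator. To see this, form a composite $L^{\otimes abm}\ra K^{\otimes bm}\ra K^{\otimes b}\ra L$ whose middle map is $t^{\otimes b}$.
\item[(D3)] A denominator of a filtered colimit $\colim A_i$ is the base change of a denominator of some $A_i$. Indeed, $t\colon L\ra K$ is nuclear if and only if there are a compact module $J$ and maps $\one\ra J\otimes K$, $L\otimes J\ra\one$ such that $t$ is the composite $L\ra L\otimes J\otimes K\ra K$. Hence a denominator is witnessed by finitely many compact modules, maps and homotopies.
\end{enumerate}

We call a tower $K_0\leftarrow K_1\leftarrow\cdots$ in $\El_A$ \emph{contracting} if each of its maps has the form $Z\otimes Z\xrightarrow{\pr_1}Z\xrightarrow{c}K_k$ with $c$ central. The tensor product of two contracting towers is contracting, and so is the constant tower $\one$.

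\begin{lem}\label{lem:towers}
Let $P=(K_k)$ and $P'=(K'_k)$ be contracting towers such that each $K'_k$ divides some $K_l$. Then the space of maps $P\ra P'$ in $\Pro(\El_A)$ is contractible.
\end{lem}

\begin{proof}
This space is the limit of the nonempty spaces $X_k=\colim_l\Map(K_l,K'_k)$. Let $t\colon K'_{k+1}\ra K'_k$ be the transition map, which is central, and write $K_{l+1}=Z\otimes Z$. The restriction of $X_{k+1}\ra X_k$ to $\Map(K_l,K'_{k+1})$ factors through
\[
\Map(Z,K'_{k+1})\ra\Map(Z\otimes Z,K'_k),\qquad\varphi\mapsto t\varphi\,\pr_1.
\]
Fix a point $\psi$ of the source, if there is one. Naturally in $\varphi$, we have
\[
t\varphi\,\pr_1\simeq t\,\pr_1(\varphi\otimes\psi)\simeq t\,\pr_2(\varphi\otimes\psi)\simeq t\psi\,\pr_2,
\]
so this map is homotopic to a constant. As $l$ is arbitrary, $X_{k+1}\ra X_k$ is constant on $\pi_0$ and trivial on all homotopy groups. By Milnor's exact sequences, the limit is contractible.
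\end{proof}

For a pro-object $P=(K_\alpha)$ of $\El_A$ and a module $M$, we put $[P,M]=\colim[K_\alpha,M]$. There is a natural map $M\ra[P,M]$, and $[P\otimes P',M]\simeq[P,[P',M]]$. The next construction is modeled on Deligne's formula for the sections of a sheaf over an open subset.

\begin{prop}\label{prop:loc}
Let $K$ be a denominator. There is an epimorphism of monoids $A\ra A_K$ with the following properties.
\begin{enumerate}
\item There is a tower $P$ of tensor powers of $K$, with unbounded exponents, such that $A_K\otimes M\simeq[P,M]$ naturally under $M$. In particular, $A_K\otimes-$ commutes with finite limits, and with $[L,-]$ for $L$ compact.
\item A generalized element is a unit over $A_K$ if and only if it divides a power of $K$.
\item An $A$-algebra $R$ receives an $A$-algebra map from $A_K$ if and only if $K$ is a unit over $R$.
\end{enumerate}
\end{prop}

\begin{proof}
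Let $t\colon K^{\otimes m}\ra K$ be central and nuclear. Put $K_k=K^{\otimes(2m)^k}$, and let $K_{k+1}\ra K_k$ be the $(2m)^k$-th tensor power of $t\,\pr_1\colon K^{\otimes m}\otimes K^{\otimes m}\ra K$. This is a contracting tower $P$ with nuclear maps. Let $A_K$ be the pointed module $[P,\one]=\colim K_k^\vee$.

Fix $M$, and regard the composition map $c_X\colon[X,\one]\otimes[\one,M]\ra[X,M]$ as an object of the arrow category of $A\Mod$. A nuclear map $L\ra X$ comes from a map $\one\ra[L,\one]\otimes[\one,X]$. By associativity of composition, the induced map $c_X\ra c_L$ factors as
\[
c_X\ra[L,\one]\otimes[\one,X]\otimes c_X\ra[L,\one]\otimes c_\one\ra c_L.
\]
The arrow $c_\one$ is invertible. Hence $\colim c_{K_k}$ is a colimit of invertible arrows, which means that $A_K\otimes M\simeq[P,M]$.

By Lemma \ref{lem:towers}, the four mapping spaces between $P$ and $P\otimes P$ are contractible, so the projections $P\otimes P\ra P$ are equivalences. Therefore $A_K\ra[P,A_K]\simeq A_K\otimes A_K$ is an equivalence, and $A_K$ is idempotent. This proves (1).

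By (1), the space of sections of $A_K\otimes L\ra A_K$ is $\colim\Map_{\El_A}(K_k,L)$. This proves (2), and also that $K$ is a unit over every $A_K$-algebra. Conversely, suppose that $K$ is a unit over $R$. Lemma \ref{lem:towers}, applied over $R$, shows that the base change of $P$ is equivalent to the constant tower. Hence $R\ra[P,R]\simeq A_K\otimes R$ is an equivalence, which proves (3).
\end{proof}

We call $A_K$ the \emph{localization of $A$ at $K$}. By (3), it does not depend on $t$, it commutes with base change, and $A_{K\otimes L}=A_K\otimes A_L$. Associated denominators have the same localization.

\begin{df}
The \emph{join} of generalized elements $K_1,\dots,K_r$, with $r\geq0$, is the colimit along the projections
\[
K_1*\dots*K_r=\colim_{\emptyset\neq S\subset\{1,\dots,r\}}K_S,\qquad K_S=\bigotimes_{i\in S}K_i.
\]
For denominators $K,K_1,\dots,K_r$, we write $K\in\rad(K_1,\dots,K_r)$ if, for every $n\geq1$, the join $K_1^{\otimes n}*\dots*K_r^{\otimes n}$ divides a power of $K$. A \emph{radical ideal} is a set of equivalence classes of denominators which contains $\rad(K_1,\dots,K_r)$ whenever it contains $K_1,\dots,K_r$. It is \emph{prime} if its complement contains $\one$ and is stable under tensor products. The \emph{prime spectrum} $\Spec A$ is the set of prime ideals, with the topology generated by the sets $D(K)=\{\mfp\colon K\notin\mfp\}$.
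\end{df}

The join plays the role of the sum of ideals.

\begin{lem}\label{lem:cover}
For denominators $K,K_1,\dots,K_r$, the following are equivalent.
\begin{enumerate}
\item $K\in\rad(K_1,\dots,K_r)$.
\item The functors $A_{K_i}\otimes-$ jointly reflect equivalences of $A_K$-modules.
\item For every $A_K$-module $M$, the map $M\ra\lim_{S\neq\emptyset}A_{K_S}\otimes M$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:loc}(2), condition (1) says that the joins $K_1^{\otimes n}*\dots*K_r^{\otimes n}$ are units over $A_K$. After a base change we may assume that $K=\one$. Choose a tower for each $K_i$ as in Proposition \ref{prop:loc}, and let $Q=(Q_k)$ be their termwise join. Then
\[
[Q,M]\simeq\lim_{S\neq\emptyset}A_{K_S}\otimes M,
\]
and (1) holds if and only if every $Q_k$ is a unit.

Assume (1), and let $\varphi\colon M\ra N$ be inverted by every $A_{K_i}\otimes-$. Given a compact module $L$ and a map $x\colon L\ra N$, put $F=[L,M]\times_{[L,N]}\one$. By Proposition \ref{prop:loc}(1), the map $F\ra\one$ is inverted by every $A_{K_i}\otimes-$, hence by $[Q,-]$. So some $Q_k\ra\one$ lifts to $F$. As $Q_k$ is a unit, $F\ra\one$ has a section, and $x$ lifts to $M$. Thus $\Map(L,\varphi)$ is surjective on $\pi_0$. The same argument applies to the iterated diagonals of $\varphi$. Hence $\Map(L,\varphi)$ is an equivalence for all compact $L$, and (2) follows.

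Assume (2). After tensoring with $A_{K_i}$, the cube $S\mapsto A_{K_S}\otimes M$ has invertible edges in the $i$-th direction, so it is cartesian. Since $A_{K_i}\otimes-$ preserves finite limits, (3) follows. Finally, (3) implies that $Q\ra\one$ is an equivalence of pro-objects, so every $Q_k$ is a unit.
\end{proof}

\begin{prop}\label{prop:spec}
We have $D(K)\cap D(L)=D(K\otimes L)$. The inclusion $D(K)\subset\bigcup D(K_i)$ holds if and only if $K$ lies in the radical of finitely many $K_i$. There is a unique sheaf of $A$-algebras $\mco$ on $\Spec A$ such that $\mco(D(K))=A_K$. A denominator $L$ is a unit over the stalk $A_\mfp=\colim_{K\notin\mfp}A_K$ if and only if $L\notin\mfp$.
\end{prop}

\begin{proof}
Condition (2) of Lemma \ref{lem:cover} shows that $\rad$ is a closure operator. It also shows that $K\in\rad(\one)$, $K\otimes L\in\rad(K)$ and $K\in\rad(K\otimes K)$, and that $K\otimes K'\in\rad(K_i\otimes K'_j)_{i,j}$ whenever $K\in\rad(K_i)_i$ and $K'\in\rad(K'_j)_j$. The first claim follows, and one implication in the second is clear.

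Suppose that $K$ is not in the radical of any finite subfamily. By Zorn's lemma, there is a radical ideal $\mfp$ which is maximal among those that contain all the $K_i$ and do not contain $K$. It does not contain $\one$. If $L,L'\notin\mfp$, then $K$ lies in the radical ideals generated by $\mfp\cup\{L\}$ and by $\mfp\cup\{L'\}$. So $K\otimes K$, and with it $K$, lies in the one generated by $\mfp\cup\{L\otimes L'\}$. Hence $L\otimes L'\notin\mfp$, and $\mfp$ is a point of $D(K)$ outside $\bigcup D(K_i)$.

In particular each $D(K)$ is quasi-compact, and $D(K)\subset D(L)$ if and only if $L$ is a unit over $A_K$. Epimorphisms out of $A$ form a poset, so $D(K)\mapsto A_K$ is a presheaf on a basis of quasi-compact open sets which is stable under finite intersections. It satisfies descent for finite coverings by Lemma \ref{lem:cover}(3), so it extends uniquely to a sheaf (\cite{sag}, 1.1.4.4). Lastly, $L$ is a unit over $A_\mfp$ if and only if it is a unit over some $A_K$ with $\mfp\in D(K)$, that is, if and only if $\mfp\in D(L)$.
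\end{proof}

\begin{df}
A map of monoids $A\ra B$ is \emph{local} if every denominator of $A$ which is a unit over $B$ is a unit. A \emph{monoidal space} is a topological space $X$ with a sheaf of monoids $\mco_X$. A morphism $X\ra Y$ consists of a continuous map $\varphi$ and a map $\mco_Y\ra\varphi_*\mco_X$ which induces local maps on all stalks. A \emph{geometric $\cat$-scheme} is a monoidal space covered by open subspaces of the form $\Spec A$.
\end{df}

As in \cite{deitmar}, no condition is imposed on the stalks themselves. Since locality is tested on stalks, morphisms glue: $U\mapsto\Map(U,Y)$ is a sheaf on $X$.

\section{Relative schemes \`a la To\"en-Vaqui\'e}

We recall the functorial definitions from \cite{tv}, together with the refinement of flatness introduced in \cite{marty}, Section 1.4.

\begin{df}\label{df:open}
A map of monoids $A\ra B$ is \emph{flat} if $B\otimes_A-$ preserves finite limits. It is \emph{$\cat$-flat} if moreover $B\otimes[L,M]\ra[L,B\otimes M]$ is an equivalence for all $A$-modules $L$, $M$ with $L$ compact. It is \emph{of finite presentation} if $B$ is a compact $A$-algebra. It is an \emph{open immersion} if it is a $\cat$-flat epimorphism of finite presentation. A family of open immersions $A\ra A_i$ is a \emph{Zariski covering} if finitely many of the functors $A_i\otimes_A-$ jointly reflect equivalences.
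\end{df}

\begin{lem}\label{lem:flat}
If $\cat$ is generated under colimits by dualizable objects, then every flat map is $\cat$-flat.
\end{lem}

\begin{proof}
The category $A\Mod$ is also generated by dualizable objects, and these are compact. So every compact module is obtained from dualizable ones by finite colimits and retracts. The modules $L$ for which $B\otimes-$ commutes with $[L,-]$ include the dualizable ones. They are stable under retracts, and under finite colimits when $B$ is flat.
\end{proof}

The lemma applies to sets, commutative monoids and abelian groups, which are the bases $\fu$, $\nn$ and $\zz$ of \cite{tv}. It applies to spaces, $E_\infty$-spaces and connective spectra, which are the bases $\sph_1$, $\sph_+$ and $\sph$. It also applies to representations of an affine group scheme over a field, and to every rigidly-compactly generated stable category. In all these cases Definition \ref{df:open} is the definition of \cite{tv}.

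Open immersions are stable under composition, because the base change of a compact module is compact. They are stable under base change as well; this will follow from Theorem \ref{thm:opens}, whose proof does not use it. Hence Zariski coverings define a topology on the opposite $\Aff_\cat$ of the category of monoids. We write $h_A$ for the presheaf of spaces represented by $A$.

\begin{df}
A subsheaf of $h_A$ is \emph{open} if it is a union of subsheaves $h_{A_i}$, where the maps $A\ra A_i$ are open immersions. A map of sheaves $\mcf'\ra\mcf$ is an \emph{open immersion} if its pullback along every map $h_A\ra\mcf$ is an open subsheaf. A \emph{scheme relative to $\cat$} is a sheaf which is the union of a small family of open immersions $h_{A_i}\ra\mcf$.
\end{df}

\section{The equivalence}

We first study epimorphisms of finite presentation, with no flatness assumption. For $1\leq d\leq\infty$, let $F_d(J)$ be the free $E_d$-algebra in $A\Mod$ on a pointed module $J$. As a pointed module, it is the coend
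\begin{equation}\label{eq:free}
F_d(J)\simeq\int^{S\in\FI}\Emb(S,\rr^d)\otimes J^{\otimes S},
\end{equation}
where $\Emb(S,\rr^d)$ is the space of injections of $S$ in $\rr^d$, and the base point is the term $S=\emptyset$ (\cite{may}, 2.4 and 4.8; \cite{ha}, Section 3.1.3, applied to $E_0\ra E_d$). In particular $F_\infty(J)=\colim_dF_d(J)$.

Two ideas in the next proof come from elsewhere. The use of a weakly constant endomorphism is inspired by \cite{keca}, and the discretized configuration spaces are those of Abrams \cite{abrams}.

\begin{prop}\label{prop:retract}
Let $A\ra B$ be an epimorphism of finite presentation. Then there are a compact pointed $A$-module $J$ and pointed maps $J\ra B\ra J^{\otimes\infty}$.
\end{prop}

\begin{proof}
Write $B$ as a filtered colimit of compact pointed modules $J_\alpha$. There is a pointed map $B\ra F_\infty(B)$, hence also an algebra map $B\ra F_\infty(B)=\colim F_\infty(J_\alpha)$. By finite presentation, we get an algebra map $B\ra F_\infty(H)$ for some $H=J_\alpha$.

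\emph{Step 1: for some finite $d$, there is a pointed map $B\ra F_d(H)$.} Let $e$ be the composite $H\ra B\ra F_\infty(H)$, and let $H\vee H$ be the coproduct of pointed modules. Since $A\ra B$ is an epimorphism, the two composites
\[
H\xrightarrow{e}F_\infty(H)\rightrightarrows F_\infty(H\vee H)
\]
are homotopic as pointed maps. As $H$ is compact, the map $e$ and this homotopy lift from $F_\infty$ to $F_d$ for some $1\leq d<\infty$. Let $\hat e$ be the induced endomorphism of the $E_d$-algebra $F_d(H)$, and consider the $E_d$-algebra
\[
B'=\colim\bigl(F_d(H)\xrightarrow{\hat e}F_d(H)\xrightarrow{\hat e}\cdots\bigr).
\]
Let $R$ be an $E_d$-algebra, and let $X$ be the space of pointed maps $H\ra R$. The lifted homotopy shows that the two maps $\hat e^*\pr_1,\hat e^*\pr_2\colon X\times X\ra X$ are homotopic. If $X$ is nonempty, it follows that $\hat e^*$ is homotopic to a constant map. Hence the space of $E_d$-maps $B'\ra R$, which is the limit of the tower $X\leftarrow X\leftarrow\cdots$, is contractible if $X\neq\emptyset$ and empty otherwise.

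Taking $R=F_d(H)$, we find a map $B'\ra F_d(H)$. Taking $R=B'\otimes B'$, we find that the two inclusions $i_1,i_2\colon B'\ra B'\otimes B'$ are homotopic. Let $\mu$ be a multiplication of $B'$. Then $\mu i_1\simeq\id$, and
\[
i_1\mu\simeq(\mu\otimes\id)(\id\otimes i_1)\simeq(\mu\otimes\id)(\id\otimes i_2)\simeq\id.
\]
So the pointed module $B'$ is idempotent, and it is therefore a commutative algebra. The pointed map $H\ra B'$ now extends to $F_\infty(H)$, and we obtain pointed maps
\[
B\ra F_\infty(H)\ra B'\ra F_d(H).
\]

\emph{Step 2: for some $J=J_\beta$, there is a pointed map $F_d(H)\ra J^{\otimes\infty}$.} Let $T$ range over the nonempty subsets of $(\zz/2)^d$. They form a finite poset with a greatest element. All maps in the diagram $T\mapsto B^{\otimes T}$ are equivalences, so
\[
B\simeq\lim_TB^{\otimes T}\simeq\colim_\beta\,\lim_TJ_\beta^{\otimes T}.
\]
Since $H$ is compact, there is $J=J_\beta$ with a pointed map $H\ra\lim_TJ^{\otimes T}$.

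Let $\mathcal K$ be the poset of closed cells of the decomposition of $\rr^d$ into unit cubes, and let $V(\sigma)\subset\zz^d$ be the set of vertices of $\sigma\in\mathcal K$. Reduction modulo $2$ is injective on $V(\sigma)$. Thus we have pointed maps $H\ra J^{\otimes V(\sigma)}$, natural in $\sigma\in\mathcal K$.

For a finite set $S$, let $\mathcal K_S\subset\mathcal K^S$ be the poset of families $(\sigma_s)$ of pairwise disjoint cells. For such a family we have the map
\[
H^{\otimes S}\ra\bigotimes_{s\in S}J^{\otimes V(\sigma_s)}=J^{\otimes\bigcup_sV(\sigma_s)}\ra J^{\otimes\zz^d}.
\]
The first arrow is a tensor product of natural transformations, and the second is induced by an inclusion of sets. So these maps form a cocone on the category of pairs $(S,(\sigma_s))$, in which a morphism is an injection $\iota\colon S\ra S'$ such that $\sigma_s\subset\sigma'_{\iota(s)}$ for all $s$. This category is the Grothendieck construction of the presheaf $S\mapsto\mathcal K_S$ on $\FI$. The cocone therefore defines a pointed map
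\begin{equation}\label{eq:cubes}
\int^{S\in\FI}|\mathcal K_S|\otimes H^{\otimes S}\ra J^{\otimes\zz^d}.
\end{equation}

Barycentric subdivision identifies $|\mathcal K|$ with $\rr^d$. It identifies $|\mathcal K_S|$, naturally in $S$, with the union in $(\rr^d)^S$ of the products of pairwise disjoint closed cells. This union contains the space $W_S$ of configurations whose points have mutual distance greater than $2$ in the supremum norm. The inclusion $W_S\subset\Emb(S,\rr^d)$ is natural in $S$, and it is a homotopy equivalence, as one sees by rescaling. We obtain a map of presheaves of spaces $\Emb(-,\rr^d)\simeq W\ra|\mathcal K_{(-)}|$. Together with \eqref{eq:free} and \eqref{eq:cubes}, it gives a pointed map $F_d(H)\ra J^{\otimes\zz^d}$.

The two steps give the map $B\ra J^{\otimes\infty}$, and $J=J_\beta$ maps to $B$ by construction.
\end{proof}

\begin{thm}\label{thm:opens}
For a map of monoids $A\ra B$, the following are equivalent.
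\begin{enumerate}
\item It is a $\cat$-flat epimorphism of finite presentation.
\item The $A$-algebra $B$ is the localization of $A$ at a denominator.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:loc}(1), a localization $A\ra A_K$ is a $\cat$-flat epimorphism. It is of finite presentation by Proposition \ref{prop:loc}(3), since $K$ is a unit over a filtered colimit only if it is a unit over one of its terms.

Assume (1). The functor $\Map(\one,B\otimes-)$ preserves finite limits and filtered colimits. Hence the pairs $(K,s\colon\one\ra B\otimes K)$ with $K$ compact form a cofiltered category, and the functor is the colimit of the functors $\Map(K,-)$ over its opposite. We pass to the slice over the pair $(\one,\eta)$, where $\eta$ is the unit of $B$. We obtain a pro-object $P=(K_\alpha)$ of $\El_A$ and natural maps
\begin{equation}\label{eq:pro}
[P,\one]\otimes M\ra[P,M]\ra B\otimes M
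\end{equation}
under $M$. For $L$ compact, $\cat$-flatness gives
\[
\Map(L,[P,M])\simeq\colim\Map(K_\alpha,[L,M])\simeq\Map(\one,B\otimes[L,M])\simeq\Map(L,B\otimes M).
\]
So the second map of \eqref{eq:pro} is an equivalence. The composite is obtained from the case $M=\one$ by tensoring with $M$, so the first map is an equivalence too. Note that every $K_\alpha$ is a unit over $B$.

Choose pointed maps $J\ra B\ra J^{\otimes\infty}$ as in Proposition \ref{prop:retract}. Since $B\simeq\colim K_\alpha^\vee$, there is a pointed map $J\ra K^\vee$ for some term $K$ of $P$. We will show that $K$ is a denominator and that $B=A_K$.

We claim first that every generalized element $L$ which is a unit over $B$ divides a power of $K$. A section over $B$ gives a map $\one\ra J^{\otimes\infty}\otimes L$ which lifts the base point of $J^{\otimes\infty}$. Since $\one$ is compact, for some $n$ there is a map $\one\ra J^{\otimes n}\otimes L$ which lifts the base point of $J^{\otimes n}$. Its composite with
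\[
J^{\otimes n}\otimes L\ra(K^\vee)^{\otimes n}\otimes L\ra[K^{\otimes n},L]
\]
is a map $K^{\otimes n}\ra L$ over $\one$, as claimed.

Next, we show that the transition map $K_\alpha\ra K$ is nuclear and central for $\alpha$ large enough. For nuclearity, take $M=K$ in \eqref{eq:pro}. The point of $[P,K]$ defined by $\id_K$ lifts to $\colim K_\alpha^\vee\otimes K$, and we use again that $\one$ is compact. For centrality, note that the projections $P\otimes P\ra P$ are equivalences, because $[P,-]\simeq B\otimes-$ and $B$ is idempotent. Hence $P\otimes-$ is a colocalization of $\Pro(\El_A)$ (the dual of \cite{ha}, 4.8.2.4), and
\[
\Map(P\otimes P,P)\simeq\Map(P,P)\simeq\Map(P,\one)\simeq *.
\]
So the two maps $P\otimes P\rightrightarrows P\ra K$ are homotopic in $\Pro(\El_A)$. They are then already homotopic on some $K_\alpha\otimes K_\alpha$.

For such an $\alpha$, the claim provides a map $K^{\otimes m}\ra K_\alpha$, and we may assume $m\geq1$. The composite $K^{\otimes m}\ra K_\alpha\ra K$ is central and nuclear, so $K$ is a denominator.

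Since $K$ is a unit over $B$, there is an algebra map $A_K\ra B$. A section $\one\ra K\otimes A_K$ gives a pointed map $K^\vee\ra A_K$, hence a pointed map $J\ra A_K$. Using the multiplication of $A_K$, we get pointed maps $B\ra J^{\otimes\infty}\ra A_K$, hence an algebra map $B\ra A_K$. Both algebras are epimorphisms out of $A$, so $B\simeq A_K$.
\end{proof}

\begin{cor}\label{cor:basic}
For a denominator $K$ of $A$, the open subspace $D(K)$ of $\Spec A$ is isomorphic to $\Spec A_K$. A family $A\ra A_{K_i}$ is a Zariski covering if and only if the sets $D(K_i)$ cover $\Spec A$.
\end{cor}

\begin{proof}
The second claim follows from Lemma \ref{lem:cover} and Proposition \ref{prop:spec}. If $L$ is a denominator of $A_K$, then $A\ra(A_K)_L$ is a composite of open immersions, so it is a localization of $A$. Conversely, a localization of $A$ that receives a map from $A_K$ is a localization of $A_K$, by base change. Thus the basic open sets of $\Spec A_K$ correspond to the basic open sets of $\Spec A$ contained in $D(K)$. This correspondence respects intersections and sections, and it respects coverings by Lemma \ref{lem:cover}(2). These data determine the points, which are the filters of basic open sets that meet every covering of each of their members.
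\end{proof}

\begin{prop}\label{prop:affine}
Taking global sections gives an equivalence $\Map(\Spec B,\Spec A)\simeq\Map(A,B)$.
\end{prop}

\begin{proof}
We show that the fiber over $u\colon A\ra B$ is contractible. We write $uK$ for the base change of $K$. A point of the fiber is a continuous map $\varphi$ with a map of sheaves of $A$-algebras $\mco_{\Spec A}\ra\varphi_*\mco_{\Spec B}$ which is local on stalks. Since every $A\ra A_K$ is an epimorphism, the space of such maps of sheaves is empty or contractible for each $\varphi$. If it is nonempty, Proposition \ref{prop:spec} and locality give
\[
K\notin\varphi(\mfq)\iff K\text{ is a unit over }A_{\varphi(\mfq)}\iff K\text{ is a unit over }B_\mfq\iff uK\notin\mfq.
\]
So $\varphi$ is determined by $u$.

Conversely, put $\varphi(\mfq)=\{K\colon uK\in\mfq\}$. This is a prime ideal, since base change preserves tensor products and joins. We have $\varphi^{-1}D(K)=D(uK)$, and the maps $A_K\ra B_{uK}$ define a map of sheaves. It remains to see that $A_\mfp\ra B_\mfq$ is local, where $\mfp=\varphi(\mfq)$.

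By (D3), a denominator of $A_\mfp$ comes from a denominator $L$ of some $A_K$ with $K\notin\mfp$. By Theorem \ref{thm:opens}, $(A_K)_L=A_{L'}$ for a denominator $L'$ of $A$. If $L$ is a unit over $B_\mfq$, then so is $L'$. Hence $uL'\notin\mfq$, that is, $L'\notin\mfp$. Then $A_\mfp$ is an algebra over $A_{L'}=(A_K)_L$, so $L$ is a unit over $A_\mfp$.
\end{proof}

In particular, $\Spec$ is a fully faithful functor on $\Aff_\cat$. For a geometric $\cat$-scheme $X$, we put $h_X(A)=\Map(\Spec A,X)$, so that $h_{\Spec A}=h_A$.

\begin{thm}\label{thm:main}
For every base $\cat$, the functor $X\mapsto h_X$ is an equivalence from geometric $\cat$-schemes to schemes relative to $\cat$. It identifies the open subspaces of $X$ with the open immersions into $h_X$, and open coverings with coverings.
\end{thm}

\begin{proof}
By Corollary \ref{cor:basic}, an open subspace of a geometric scheme is a geometric scheme. By the same corollary, Theorem \ref{thm:opens} and the gluing of morphisms, $h_X$ is a sheaf. For $U$ open in $X$, the map $h_U\ra h_X$ is a monomorphism, and its pullback along $\varphi\colon\Spec A\ra X$ is $h_{\varphi^{-1}U}$.

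Open subsets $U_i$ cover $X$ if and only if $h_X$ is the union of the $h_{U_i}$. Indeed, their preimages in any $\Spec A$ are unions of basic open sets, and we apply Corollary \ref{cor:basic}. In particular, the open subsheaves of $h_A$ are exactly the sheaves $h_U$ with $U$ open in $\Spec A$. It follows that every $h_U\ra h_X$ is an open immersion, and that $h_X$ is a scheme relative to $\cat$. Any open immersion into $h_X$ is the union of its restrictions to the affine open subspaces of $X$, so it has the form $h_U$. This proves the last assertion of the theorem.

Let $\mcu$ be an open covering of $X$ which is stable under binary intersections. The subsheaves $h_U$, for $U\in\mcu$, are stable under binary intersections, and their union is $h_X$. Hence
\[
h_X\simeq\colim_{U\in\mcu}h_U,\qquad\Map(X,Y)\simeq\lim_{U\in\mcu}\Map(U,Y).
\]
The map $\Map(X,Y)\ra\Map(h_X,h_Y)$ is an equivalence for $X$ affine, by Yoneda's lemma. It is then an equivalence for $X$ open in an affine scheme, as we see by taking for $\mcu$ the basic open sets contained in $X$. It is an equivalence for every $X$, as we see by taking for $\mcu$ the open sets contained in some affine open subspace. So the functor is fully faithful.

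Now let $\mcf$ be a scheme relative to $\cat$, covered by open immersions $h_{X_i}\ra\mcf$ with $X_i$ affine. The intersection $h_{X_i}\times_\mcf h_{X_j}$ is $h_{U_{ij}}$ for an open subset $U_{ij}$ of $X_i$, and full faithfulness gives isomorphisms $U_{ij}\simeq U_{ji}$. Since the maps $h_{X_i}\ra\mcf$ are monomorphisms, the underlying homeomorphisms satisfy the cocycle condition. We glue the $X_i$ to a topological space $X$.

Let $\mcu$ be the poset of open subsets of $X$ contained in some $X_i$. For $U\subset X_i$, the image $\mcf_U\subset\mcf$ of $h_U$ does not depend on $i$, and $U\mapsto\mcf_U$ preserves binary intersections. By full faithfulness, this diagram of subsheaves comes from a diagram of geometric schemes and open inclusions indexed by $\mcu$. Sheaves glue along open coverings, so this diagram defines a sheaf of monoids on $X$ which extends each $\mco_{X_i}$. Then $X$ is a geometric scheme, and $h_X\simeq\colim_\mcu h_U\simeq\colim_\mcu\mcf_U\simeq\mcf$.
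\end{proof}

If $\cat$ is an ordinary category, then so is the category of geometric $\cat$-schemes. In this case every relative scheme is a sheaf of sets, and Theorem \ref{thm:main} is an equivalence of ordinary categories.

\section{Schemes over the six bases of To\"en and Vaqui\'e}

We now describe the prime spectrum over $\fu$, $\nn$, $\zz$ and their homotopical counterparts. For a monoid $A$ in any base, the elements of $A$ form an $E_\infty$-space $A_0=\Map(\one,\one)$ under multiplication. For $a\in A_0$, the permutation of the factors gives a homomorphism $\Sigma_n\ra\pi_1(A_0,a^n)$. We call $a$ \emph{cyclic} if this homomorphism kills the $3$-cycles for some $n\geq3$, hence for all larger $n$. This condition goes back to Voevodsky, and it is the known criterion for a mapping telescope to compute a localization (\cite{bnt}, Appendix C; \cite{behksy}, 5.1).

\begin{lem}\label{lem:cyclic}
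An element of $A$ is a denominator if and only if it is cyclic.
\end{lem}

\begin{proof}
Suppose that $a$ is cyclic and that $n$ is large. Then even permutations act on $a^{\otimes2n}\in\El_A$ by maps homotopic to the identity. The projections $\pr_1,\pr_{n+1}\colon a^{\otimes2n}\ra a$ differ by an even permutation, so $\pr_1\colon a^{\otimes n}\ra a$ is central. It is nuclear because the underlying modules are $\one$.

Suppose that $a$ is a denominator. It is invertible in $A_a$, so the group $\pi_1((A_a)_0,a^3)$ is abelian, and the $3$-cycles of $\Sigma_3$ vanish in it. By Proposition \ref{prop:loc}(1), the map $A\ra A_a$ is a sequential colimit of maps $a^N\colon A\ra A$. So the $3$-cycles vanish in $\pi_1(A_0,a^{3+N})$ for some $N$.
\end{proof}

\begin{prop}\label{prop:s1}
Let $\cat$ be the category of spaces, or of $n$-truncated spaces with $n\geq0$. Let $A^{\mathrm{cyc}}\subset\pi_0A$ be the submonoid of cyclic elements. Then $\Spec A$ is Deitmar's prime spectrum of $A^{\mathrm{cyc}}$, and $\mco(D(a))=A[a^{-1}]$. A map $A\ra B$ is local if and only if every cyclic element of $A$ with invertible image is invertible.
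\end{prop}

\begin{proof}
Let $K$ be a denominator. A section of $K$ over $A_K$ is a point of $A_K\otimes K$, and every such point is homotopic to one of the form $b\otimes k$. Let $a\in A$ be the image of $k$. Then $K$ divides $a$. Also, $a$ is invertible in $A_K$, so it divides a power of $K$. By (D2) and Lemma \ref{lem:cyclic}, every denominator is thus associated to a cyclic element. This proves the last claim, and $A_a=A[a^{-1}]$ by Proposition \ref{prop:loc}(3).

Colimits of modules are computed in $\cat$, so every component of a join comes from one of its factors. Hence $a\in\rad(a_1,\dots,a_r)$ if and only if some $a_i$ divides a power of $a$ in $\pi_0A$. If $a^N=a_ic$, then $ac$ is associated to $a$, hence cyclic, and $a^{N+1}=a_i(ac)$. So this condition can be read in $A^{\mathrm{cyc}}$. Our prime ideals are therefore the ideals of $A^{\mathrm{cyc}}$ whose complement is a submonoid.
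\end{proof}

For $\cat=\Set$ all elements are cyclic, so geometric $\cat$-schemes are Deitmar's schemes, and Theorem \ref{thm:main} is the main theorem of \cite{vezzani}. For the category of spaces, we obtain an explicit description of all schemes over $\sph_1$.

Let now $\cat$ be the category of commutative monoids, abelian groups, $E_\infty$-spaces or connective spectra. For a generalized element $K$, the image of $\pi_0K$ in the semiring $\pi_0A$ is an ideal $I(K)$.

\begin{prop}\label{prop:semi}
Over these four bases, every denominator is associated to one whose module is free of finite rank. We have $K\in\rad(K_1,\dots,K_r)$ if and only if $I(K)\subset\sqrt{\sum I(K_i)}$. Over $\nn$, $\zz$ and $\sph$, the space $\Spec A$ is the usual prime spectrum of $\pi_0A$, and a map between stalks of schemes is local if and only if it reflects invertible elements.
\end{prop}

\begin{proof}
Write a section of $K$ over $A_K$ as $\sum b_j\otimes k_j$. The $k_j$ define a map $F\ra K$ from a free module of finite rank, and $F$ is a unit over $A_K$. So $F$ is associated to $K$, and we may assume that $K$ is free. In this case $I(K)$ is finitely generated, and $L$ divides $K^{\otimes N}$ if and only if $I(K)^N\subset I(L)$. Since $I$ turns tensor products into products and joins into sums, the description of $\rad$ follows.

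Over $\nn$, $\zz$ and $\sph$ the fundamental groups of $A_0$ are abelian, so all elements are cyclic. Hence $D(K)$ is the union of the sets $D(a)$ with $a\in I(K)$, and $\mfq\mapsto\{K\colon I(K)\subset\mfq\}$ is a homeomorphism from the prime spectrum of $\pi_0A$ to $\Spec A$. In $\pi_0$ of a stalk the non-invertible elements form an ideal. So a free denominator $(a_1,\dots,a_r)$ is a unit over a stalk exactly when some $a_j$ is invertible there.
\end{proof}

Thus Theorem \ref{thm:main} also contains the comparison theorems for schemes \cite{dg}, for semiring schemes \cite{lorsemi}, and for connective spectral schemes \cite{sag}. Over $\sph_1$ and $\sph_+$ the spectrum is not determined by $\pi_0$.

\begin{exam}
The affine line over $\sph_1$ is the spectrum of $\coprod_nB\Sigma_n$. Its only cyclic element is $1$, so it has one point, while Deitmar's affine line has two.

The space $\Spec\sph_+$ also has one point, although $\pi_0\sph_+=\nn$. Here $\sph_+$ is the groupoid of finite sets. Let $K=(n_1,\dots,n_r)$ be a denominator which is not a unit, so that no $n_j$ equals $1$. Suppose that $B=(\sph_+)_K$ is nonzero. Since $K^{\otimes2}$ is a unit over $B$, we can write $1=Nb+c$ in $\pi_0B$ with $N\geq4$ and $b\neq0$. By construction $B$ is a filtered colimit of free modules of finite rank. In each of them $\Sigma_N$ acts faithfully on the sum $Nb+c$, so $\Sigma_N$ embeds in the abelian group $\pi_1(B,1)$. This is absurd, so $B=0$ and $D(K)=\emptyset$.
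\end{exam}

\section{A base with no geometric description}

For bases that are not generated by dualizable objects, we replaced flatness with $\cat$-flatness. We now show that with plain flatness the comparison can fail, however prime spectra and local maps are defined.

\begin{thm}\label{thm:counter}
There is a base $\cat$, which is an ordinary category, for which the following data do not exist: a class $\mathcal L$ of maps of monoids, and a contravariant functor $A\mapsto X_A$ from monoids to topological spaces with a sheaf of monoids, such that
\begin{enumerate}
\item the monoid of global sections of $X_A$ is $A$, and $X_A$ is empty only if the empty family is a covering of $A$;
\item the flat epimorphisms of finite presentation $A\ra B$ identify the spaces $X_B$ with open subspaces of $X_A$, which form a basis of the topology;
\item the functor induces a bijection from the maps $A\ra B$ to the maps $X_B\ra X_A$ whose maps on stalks lie in $\mathcal L$.
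\end{enumerate}
\end{thm}

\begin{proof}
Let $\Lambda$ be the subset of $(\nn\cup\{\infty\})^2\times\{0,1\}$, with the product order, that consists of
\[
a_n=(n,n,0),\quad x_n=(n+1,n,0),\quad y_n=(n,n+1,0),\quad d_n=(n,n,1)\qquad(n\in\nn)
\]
and of $a_\infty=(\infty,\infty,0)$ and $\top=(\infty,\infty,1)$. It is stable under infima and directed suprema, so it is a complete lattice. Its compact elements are those with finite coordinates. They generate $\Lambda$ and are stable under finite suprema.

Let $\cat$ be the poset obtained by adding a new least element $\bot$ to $\Lambda$. Define $m\otimes m'=m\vee m'$ on $\Lambda$, and $\bot\otimes m=\bot$. This product preserves suprema in each variable, and it makes $\cat$ a base with unit $a_0$. The category of monoids is $\Lambda$, and all its maps are epimorphisms. The modules over $a$ are $\bot$ and the elements of the interval $[a,\top]$. A map $a\leq b$ is of finite presentation if and only if $b$ is compact in this interval. It is flat if and only if
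\[
(m\wedge m')\vee b=(m\vee b)\wedge(m'\vee b)\qquad\text{for all }m,m'\geq a.
\]

Take $a=a_0$. The identity holds for $b=a_n$, since $-\vee a_n$ is computed coordinatewise. It fails for $b=d_n$ and $(m,m')=(x_n,y_n)$, where the two sides are $d_n$ and $d_{n+1}$. It fails for $b=x_n$ and $(m,m')=(d_n,y_n)$, where they are $x_n$ and $a_{n+1}$. By symmetry it fails for $b=y_n$. So the flat epimorphisms of finite presentation out of $a_0$ are the maps $a_0\leq a_n$ with $n$ finite. Out of $a_\infty$ there are two, the identity and $a_\infty\leq\top$. Out of $\top$ there is only the identity.

Suppose that the data exist. The map of $\top$-modules $\bot\ra\top$ is not invertible, so $X_\top$ is nonempty by (1), and all its stalks equal $\top$. The map $X_\top\ra X_{a_0}$ factors through every $X_{a_n}$. By (2), the stalk of $X_{a_0}$ at a point of the image is therefore $\sup a_n=a_\infty$. By (3), the map $a_\infty\leq\top$ lies in $\mathcal L$.

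The open subspace $X_\top$ of $X_{a_\infty}$ is proper, because the two spaces have different global sections. Let $z$ be a point outside it. By (2), the only neighborhood of $z$ is $X_{a_\infty}$, so the stalk at $z$ is $a_\infty$. Since $\top$ is the terminal monoid, the constant map with value $z$ extends to a map of spaces with sheaves $X_\top\ra X_{a_\infty}$. Its maps on stalks lie in $\mathcal L$, and it differs from the open inclusion. This contradicts (3), since there is only one map of monoids $a_\infty\ra\top$.
\end{proof}

\end{document}
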